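\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,dsfont,hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\dd}{\mathrm d}
\newcommand{\e}{\mathrm e}
\newcommand{\ii}{\mathrm i}
\newcommand{\one}{\mathds 1}
\newcommand{\rP}{\mathrm P}
\newcommand{\rT}{\mathrm T}
\newcommand{\rH}{\mathrm H}
\newcommand{\rU}{\mathrm U}
\newcommand{\rV}{\mathrm V}
\newcommand{\sM}{\mathsf M}
\newcommand{\sJ}{\mathsf J}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\theoremstyle{plain}
\newtheorem{thm}{THEOREM}
\newtheorem{lemma}[thm]{LEMMA}
\theoremstyle{remark}
\newtheorem{remarks}[thm]{REMARKS}
\numberwithin{equation}{section}

\begin{document}

\title[The magnetic area law by dominated convergence]{A short proof of the area law for the ideal Fermi gas in a constant magnetic field}
\author{Claude}
\date{Autonomous unpublished manuscript}

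\begin{abstract}
We consider non-interacting fermions in the plane, in a perpendicular magnetic field of constant strength $B>0$, in their ground state with chemical potential $\mu\ge B$. Leschke, Sobolev, and Spitzer proved that each R\'enyi entropy of this state, reduced to a scaled $\mathsf C^3$-region $L\Lambda$, grows like $L\sqrt B\,|\partial\Lambda|$ times an explicit positive coefficient as $L\to\infty$. We give a short and self-contained proof of their theorem. The entropy is the integral of a local density. Near the boundary this density converges to that of a half-plane, and Jensen's inequality supplies an integrable majorant. The theorem then follows by dominated convergence. Neither asymptotics of moments nor Schatten--von Neumann quasi-norm estimates are needed. One argument covers all R\'enyi indices, all finite sets of Landau levels, and all bounded Lipschitz regions.
\end{abstract}

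\maketitle
\tableofcontents

\section{Introduction}

The ground state of an ideal Fermi gas is determined by a single-particle projection $\rP$. Its entanglement between a region $\Lambda$ and the rest of space is measured by the local entropies $S_\alpha(\Lambda)=\tr h_\alpha(\one_\Lambda\rP\one_\Lambda)$, where $h_\alpha$ is the R\'enyi entropy function of index $\alpha>0$. For free particles in the plane, $S_\alpha(L\Lambda)$ grows like $L\ln(L)$, see \cite{GK,LSS1}. A constant magnetic field removes the logarithm. If the Landau levels $0,\dots,\nu$ are filled, then
\begin{equation}\label{intro}
S_\alpha(L\Lambda)=L\sqrt B\,|\partial\Lambda|\,\sM_{\le\nu}(h_\alpha)+o(L)\,,\quad L\to\infty\,.
\end{equation}

For the lowest Landau level and $\alpha=1$, the coefficient was found by Rodr\'{\i}guez and Sierra \cite{RS} in special geometries, and the formula was proved for smooth regions by Charles and Estienne \cite{CE}. The general statement, for all $\nu$, all $\alpha>0$, and $\mathsf C^3$-regions, is the main theorem of Leschke, Sobolev, and Spitzer \cite{LSS}. Pfeiffer and Spitzer treated $\mathsf C^2$-regions and polygons in \cite{PS1}, and in \cite{PS2} they describe these as the weakest assumptions known to them. Closely related are Oldfield's two-term Szeg\H{o} theorem for anti-Wick operators and smooth test functions \cite{Ol}, see also \cite{CG}, and Apredoaei's recent extension of \cite{CE} to non-compact symplectic manifolds \cite{Ap}.

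The proofs in \cite{CE,LSS,Ap} first establish asymptotics for polynomials and then pass to non-smooth functions such as $h_\alpha$. Both steps take work. In \cite{LSS}, the first rests on Roccaforte's expansion \cite{R} for the area of intersections of translates and on the evaluation of oscillatory integrals of arbitrarily high dimension. The second rests on singular-value bounds of Birman and Solomyak and a covering argument for quasi-norms.

In the present paper both steps are avoided. We write the trace as
\[
\tr f(\one_\Lambda\rP\one_\Lambda)=\int_{\R^2}\dd x\,F(\Lambda-x)\,,\qquad F(E):=\langle k|f(\rP\one_E\rP)k\rangle\,,
\]
with one fixed vector $k$. Because $F(E)$ is a single expectation value rather than a trace, it is easy to control. It is continuous in $E$, since strong operator convergence suffices for that. It is Gaussian small in the distance from the origin to $\partial E$, by Jensen's inequality, and this is all that is needed to handle the singularities of $h_\alpha$ at $0$ and $1$. Seen from a point near its boundary, $L\Lambda$ converges to a half-plane, for which $F$ is explicit in the Landau gauge. Dominated convergence now gives \eqref{intro}. Our main result is Theorem \ref{main}, which is the theorem of \cite{LSS} extended to Lipschitz regions.

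The individual ingredients have precedents. The function $x\mapsto F(\Lambda-x)$ is, up to normalization, a covariant symbol in the sense of Berezin \cite{Be}, and combining such symbols with Jensen's inequality is his idea. For disordered lattice fermions, Pastur and Slavin \cite{PaS} bounded the entropy by applying a concavity inequality to diagonal matrix elements, and Elgart, Pastur, and Shcherbina \cite{EPS} expressed the area-law coefficient of cubes through a half-space operator. The Landau-gauge treatment of a straight boundary is that of \cite{RS}. Comparison with tangent half-spaces at almost every point of a Lipschitz boundary is familiar from Brown's work on heat traces \cite{Br}. Closest to our approach is \cite{Ap}, where the same density is expanded near a smooth boundary, for polynomial $f$ and by means of kernel calculations. Our contribution is the observation that the leading boundary term requires no expansion at all, so that $h_\alpha$ can be treated directly. No result of these papers is used in our proofs.

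\section{The setting and a basic asymptotic result for continuous functions}

We use the units and, largely, the notation of \cite{LSS}. Scalar products are anti-linear in the first argument. The operator of multiplication by the indicator function $1_E$ is written $\one_E$. The letters $C,c$ stand for positive constants which may change from line to line.

The \emph{Landau Hamiltonian} on $\mathrm L^2(\R^2)$ is
\[
\rH:=(-\ii\nabla-a)^2\,,\quad a(x):=(x_2,-x_1)B/2\,,\quad B>0\,.
\]
Its spectral decomposition is classical \cite{Fock,Landau}. One has $\rH=B\sum_{\ell\ge0}(2\ell+1)\rP_\ell$, where the projection $\rP_\ell$ has the integral kernel
\begin{equation}\label{kernel}
p_\ell(x,y)=\frac B{2\pi}\,\e^{-B\|x-y\|^2/4}\,\mathcal L_\ell\big(B\|x-y\|^2/2\big)\,\e^{\ii B\langle x|\sJ y\rangle/2}\,.
\end{equation}
Here $\langle x|\sJ y\rangle=x_1y_2-x_2y_1$, and $\mathcal L_\ell$ is the Laguerre polynomial of degree $\ell$, with $\mathcal L_\ell(0)=1$.

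Throughout, $I\subset\N_0$ is a fixed non-empty finite set with $|I|$ elements. For a Borel set $E\subseteq\R^2$ we put
\[
\rP:=\sum_{\ell\in I}\rP_\ell\,,\qquad p:=\sum_{\ell\in I}p_\ell\,,\qquad \rP(E):=\one_E\rP\one_E\,.
\]
If $E$ is bounded, then $\one_E\rP$ is a Hilbert--Schmidt operator, and
\begin{equation}\label{linear}
\tr\rP(E)=\int_E\dd x\int_{\R^2}\dd y\,|p(x,y)|^2=\int_E\dd x\,p(x,x)=|I|\,\frac{B|E|}{2\pi}\,.
\end{equation}

A \emph{bounded Lipschitz region} is a non-empty bounded open set $\Lambda\subset\R^2$ with the following property. Each point of $\partial\Lambda$ has an open neighborhood $O$ such that, after a rotation of the coordinates,
\begin{equation}\label{chart}
\Lambda\cap O=\{y\in O:y_2>\Phi(y_1)\}
\end{equation}
for some Lipschitz function $\Phi:\R\to\R$. The bounded $\mathsf C^3$-regions of \cite{LSS} are of this type. We write $A$ for the arc-length measure on $\partial\Lambda$ and $|\partial\Lambda|$ for its total mass.

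Let $\psi_0,\psi_1,\dots$ be the Hermite functions, that is, the real orthonormal eigenfunctions of $-\dd^2/\dd t^2+t^2$ on $\mathrm L^2(\R)$ with eigenvalues $1,3,\dots$. Each is a polynomial times $\e^{-t^2/2}$. We define the finite-rank operators
\[
\Pi:=\sum_{\ell\in I}|\psi_\ell\rangle\langle\psi_\ell|\,,\qquad\mathcal K_\xi:=\one_{[\xi,\infty)}\,\Pi\,\one_{[\xi,\infty)}\,,\quad\xi\in\R\,,
\]
and the coefficient
\begin{equation}\label{coefficient}
\sM_I(f):=\int_\R\frac{\dd\xi}{2\pi}\,\big[\tr f(\mathcal K_\xi)-f(1)\tr\mathcal K_\xi\big]\,.
\end{equation}
For $I=\{0,\dots,n\}$ and $I=\{\ell\}$ these are the coefficients $\sM_{\le n}(f)$ and $\sM_\ell(f)$ of \cite{LSS}, and we use the same names.

\begin{thm}[\textbf{For any finite set of Landau levels}]\label{basic}
Let $\Lambda\subset\R^2$ be a bounded Lipschitz region. Let $f:[0,1]\to\mathbb C$ be continuous and satisfy
\begin{equation}\label{holder}
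|f(t)-f(1)t|\le Ct^q(1-t)^q\,,\quad t\in[0,1]\,,
\end{equation}
for some $q\in(0,1]$. Then $f(\rP(L\Lambda))$ is of trace class, the integral \eqref{coefficient} converges absolutely, and
\begin{equation}\label{asymptotics}
\tr f(\rP(L\Lambda))=L^2B\,\frac{|\Lambda|}{2\pi}\,|I|\,f(1)+L\sqrt B\,|\partial\Lambda|\,\sM_I(f)+o(L)\,,
\end{equation}
as $L\to\infty$.
\end{thm}

The proof is given in the next section. Here we make two reductions. Firstly, by \eqref{kernel}, a dilation makes $\rP(E)$ for the field $B$ unitarily equivalent to $\rP(\sqrt BE)$ for the field $1$. Secondly, both sides of \eqref{asymptotics} are linear in $f$, and the case $f(t)=t$ is \eqref{linear}. We may therefore subtract $f(1)t$ and treat separately the positive and negative parts of the real and imaginary parts of the remainder. So it suffices to consider
\begin{equation}\label{standing}
B=1\,,\qquad f\text{ continuous}\,,\qquad 0\le f(t)\le Ct^q(1-t)^q\,.
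\end{equation}

\section{Underlying results for the local density}

We assume \eqref{standing} in this section. Let $k_x:=p(\cdot,x)$, so that
\begin{equation}\label{reproducing}
(\rP v)(x)=\langle k_x|v\rangle\,,\quad v\in\mathrm L^2(\R^2)\,,
\end{equation}
and $\rP v$ is a continuous function. The function $k:=k_0$ is real and radial, and it is a polynomial times $\e^{-\|x\|^2/4}$. From $\rP^2=\rP$ we get $\rP k=k$. For any Borel set $E\subseteq\R^2$, bounded or not, we define
\[
\rT_E:=\rP\one_E\rP\,,\qquad F(E):=\langle k|f(\rT_E)k\rangle\ge0\,.
\]
Note that $0\le\rT_E\le\one$.

\subsection{Elementary properties}

\begin{lemma}\label{density}
The set function $F$ is invariant under rotations about the origin and has the following properties.
\begin{enumerate}
\item[(a)] If $E$ is bounded, then $\displaystyle\tr f(\rP(E))=\int_{\R^2}\dd x\,F(E-x)$.
\item[(b)] If $1_{E_n}\to1_E$ almost everywhere, then $F(E_n)\to F(E)$.
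\item[(c)] $F(E)\le C\exp\big(-c\dist(0,\partial E)^2\big)$, with $C$ and $c$ independent of $E$.
\end{enumerate}
\end{lemma}

\begin{proof}
Rotations commute with $\rP$ by \eqref{kernel}, and they leave $k$ fixed. This gives the invariance.

(a) Consider the unitary magnetic translations $(\rU_xv)(y):=\e^{\ii\langle y|\sJ x\rangle/2}\,v(y-x)$. By \eqref{kernel},
\[
p(y,z)=\e^{\ii\langle y-z|\sJ x\rangle/2}\,p(y-x,z-x)\,,
\]
so $\rU_x$ commutes with $\rP$ and $\rU_xk=k_x$. Moreover, $\rU_x^*\one_E\rU_x=\one_{E-x}$. Hence $F(E-x)=\langle k_x|f(\rT_E)k_x\rangle$.

The compact operators $\rP(E)=(\one_E\rP)(\one_E\rP)^*$ and $\rT_E=(\one_E\rP)^*(\one_E\rP)$ have the same non-zero eigenvalues $\lambda_j$, with multiplicities. Let $\varphi_j=\rP\varphi_j$ be corresponding orthonormal eigenfunctions of $\rT_E$. Since $f(0)=0$, formula \eqref{reproducing} gives
\[
F(E-x)=\sum_jf(\lambda_j)\,|\varphi_j(x)|^2\,.
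\]
All terms are non-negative, and integration over $x$ yields $\sum_jf(\lambda_j)$.

(b) By dominated convergence, $\one_{E_n}\to\one_E$ strongly, and so $\rT_{E_n}\to\rT_E$ strongly. As these operators are contractions, all their powers converge strongly too. Since $f$ is a uniform limit of polynomials on $[0,1]$, it follows that $f(\rT_{E_n})\to f(\rT_E)$ strongly.

(c) Let $m$ be the spectral measure of $\rT_E$ for the unit vector $k/\|k\|$. It is a probability measure on $[0,1]$. Because $\rP k=k$, we have
\[
\|k\|^2\int\dd m(t)\,t=\int_E\dd x\,k(x)^2\,,\qquad\|k\|^2\int\dd m(t)\,(1-t)=\int_{\R^2\setminus E}\dd x\,k(x)^2\,.
\]
Now $F(E)=\|k\|^2\int\dd m\,f$, and $f$ is bounded by each of the concave functions $Ct^q$ and $C(1-t)^q$. Jensen's inequality therefore gives
\[
F(E)\le C\min\bigg\{\int_E\dd x\,k(x)^2\,,\ \int_{\R^2\setminus E}\dd x\,k(x)^2\bigg\}^q\,.
\]
The open disk of radius $r:=\dist(0,\partial E)$ about the origin lies either in $E$ or in its complement. So the minimum is at most $\int_{\|x\|\ge r}\dd x\,k(x)^2\le C\e^{-r^2/4}$.
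\end{proof}

By (a) and (c), $\tr f(\rP(E))$ is finite for every bounded Borel set $E$.

\subsection{Half-planes}

For a unit vector $n\in\R^2$ and $s\in\R$ let $E_{n,s}:=\{x\in\R^2:\langle x|n\rangle>s\}$.

\begin{lemma}\label{halfplane}
For every unit vector $n$ we have $\displaystyle\int_\R\dd s\,F(E_{n,s})=\sM_I(f)<\infty$.
\end{lemma}

\begin{proof}
The integral is finite by Lemma \ref{density}(c). By rotation invariance we may take $n=(1,0)$. We pass to the Landau gauge by setting, for Schwartz functions $v=v(\xi,t)$,
\[
(\rV v)(x):=\e^{\ii x_1x_2/2}\int_\R\frac{\dd\xi}{\sqrt{2\pi}}\,\e^{\ii\xi x_2}\,v(\xi,x_1+\xi)\,.
\]
This is the composition of a shear, a partial Fourier transform, and a phase factor. Hence $\rV$ maps the Schwartz space onto itself and extends to a unitary operator on $\mathrm L^2(\R^2)$. Directly from the definition,
\[
\big(-\ii\partial_1-\tfrac12x_2\big)\rV=\rV(-\ii\partial_t)\,,\qquad\big(-\ii\partial_2+\tfrac12x_1\big)\rV=\rV\,t\,,\qquad x_1\rV=\rV\,(t-\xi)\,.
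\]
The first two identities give $\rV^*\rH\rV=-\partial_t^2+t^2$. Thus $\rV^*\rP\rV=\Pi$, acting in the variable $t$. The third shows that $\rV^*\one_{E_{n,s}}\rV$ is multiplication by the indicator function of $\{t>\xi+s\}$. Consequently, for each fixed $\xi$, the operator $\rV^*\rT_{E_{n,s}}\rV$ acts in the variable $t$ as $\mathcal G_{\xi+s}$, where
\[
\mathcal G_\eta:=\Pi\,\one_{[\eta,\infty)}\,\Pi\,,\quad\eta\in\R\,.
\]
To find $\rV^*k$ we use \eqref{reproducing}. For every Schwartz function $v$,
\[
\langle k|\rV v\rangle=(\rP\rV v)(0)=(\rV\Pi v)(0)=\int_\R\frac{\dd\xi}{\sqrt{2\pi}}\sum_{\ell\in I}\psi_\ell(\xi)\int_\R\dd t\,\psi_\ell(t)\,v(\xi,t)\,.
\]
So $(\rV^*k)(\xi,t)=(2\pi)^{-1/2}\sum_{\ell\in I}\psi_\ell(\xi)\psi_\ell(t)$, and we obtain
\[
F(E_{n,s})=\int_\R\frac{\dd\xi}{2\pi}\sum_{\ell,\ell'\in I}\psi_\ell(\xi)\psi_{\ell'}(\xi)\,\langle\psi_\ell|f(\mathcal G_{\xi+s})\psi_{\ell'}\rangle\,.
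\]
The double sum is non-negative because $f\ge0$. We integrate over $s$, substitute $\eta=\xi+s$, and use Tonelli's theorem to integrate over $\xi$ first. By the orthonormality of the $\psi_\ell$,
\[
\int_\R\dd s\,F(E_{n,s})=\int_\R\frac{\dd\eta}{2\pi}\sum_{\ell\in I}\langle\psi_\ell|f(\mathcal G_\eta)\psi_\ell\rangle=\int_\R\frac{\dd\eta}{2\pi}\,\tr f(\mathcal G_\eta)\,.
\]
Finally, $\mathcal G_\eta$ and $\mathcal K_\eta$ have the same non-zero eigenvalues, with multiplicities, and $f(0)=f(1)=0$. So the last integral is $\sM_I(f)$.
\end{proof}

\subsection{Proof of Theorem \ref{basic}}

It remains to show that $L^{-1}\tr f(\rP(L\Lambda))\to|\partial\Lambda|\,\sM_I(f)$. We cover $\partial\Lambda$ by open sets $O_1,\dots,O_N$ as in \eqref{chart}. We then choose a continuous partition of unity $\chi_0+\dots+\chi_N=1$ on $\R^2$ such that $\chi_0$ vanishes near $\partial\Lambda$ and $\chi_j$ has compact support in $O_j$ for $j\ge1$. Lemma \ref{density}(a), with $x=Ly$, gives
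\[
\frac1L\,\tr f(\rP(L\Lambda))=\sum_{j=0}^NJ_j(L)\,,\qquad J_j(L):=L\int_{\R^2}\dd y\,\chi_j(y)\,F\big(L(\Lambda-y)\big)\,.
\]
With $d(y):=\dist(y,\partial\Lambda)$, Lemma \ref{density}(c) reads
\begin{equation}\label{decay}
F\big(L(\Lambda-y)\big)\le C\e^{-cL^2d(y)^2}\,.
\end{equation}
On the support of $\chi_0$ we have $d\ge\delta$ for some $\delta>0$. Hence, for $L\ge1$,
\[
J_0(L)\le CL\,\e^{-c(L^2-1)\delta^2}\int_{\R^2}\dd y\,\e^{-c\,d(y)^2}\,,
\]
which tends to zero as $L\to\infty$.

Now fix $j\ge1$. Since $F$ is rotation invariant, we may assume \eqref{chart} with $O=O_j$. We change variables according to
\[
y=y_L(u,s):=\big(u,\Phi(u)+s/L\big)\,,\qquad L\,\dd y=\dd u\,\dd s\,,
\]
so that
\begin{equation}\label{Jj}
J_j(L)=\int_\R\dd u\int_\R\dd s\,\chi_j(y_L)\,F\big(L(\Lambda-y_L)\big)\,.
\end{equation}

\emph{The majorant.} For $y\in\supp\chi_j$ and $z\in\partial\Lambda$ we have $|y_2-\Phi(y_1)|\le C\|y-z\|$. Indeed, if $z\in O_j$, then $z_2=\Phi(z_1)$, and we use that $\Phi$ is Lipschitz. If $z\notin O_j$, then $\|y-z\|$ is bounded away from zero, while the left-hand side is bounded. Thus $L\,d(y_L)\ge c|s|$ whenever $\chi_j(y_L)\ne0$. By \eqref{decay}, the integrand in \eqref{Jj} is at most $C\e^{-cs^2}$. It also vanishes for $u$ outside a bounded interval that does not depend on $L$.

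\emph{The pointwise limit.} Being Lipschitz, $\Phi$ is differentiable at almost every $u$. Fix such a $u$ and any $s$. As $L\to\infty$, the point $y_L$ tends to $y_\infty:=(u,\Phi(u))$. If $y_\infty\notin O_j$, then $\chi_j(y_L)=\chi_j(y_\infty)=0$ for large $L$. Suppose that $y_\infty\in O_j$. For each $z\in\R^2$ and all sufficiently large $L$ we then have $y_L+z/L\in O_j$, and therefore
\[
z\in L(\Lambda-y_L)\quad\Longleftrightarrow\quad z_2+s>L\big[\Phi(u+z_1/L)-\Phi(u)\big]\,.
\]
The last expression converges to $\Phi'(u)z_1$. So, except on one line, the indicator function of $L(\Lambda-y_L)$ converges to that of the half-plane $E_{n,-s/w}$, where
\[
w=w(u):=\sqrt{1+\Phi'(u)^2}\,,\qquad n=n(u):=(-\Phi'(u),1)/w\,.
\]
By Lemma \ref{density}(b), the integrand in \eqref{Jj} converges in either case to $\chi_j(y_\infty)F(E_{n,-s/w})$.

Dominated convergence and Lemma \ref{halfplane} now yield
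\begin{align*}
\lim_{L\to\infty}J_j(L)&=\int_\R\dd u\,\chi_j(u,\Phi(u))\int_\R\dd s\,F(E_{n,-s/w})\\
&=\sM_I(f)\int_\R\dd u\,w(u)\,\chi_j(u,\Phi(u))=\sM_I(f)\int_{\partial\Lambda}\dd A\,\chi_j\,.
\end{align*}
Since $\chi_1+\dots+\chi_N=1$ on $\partial\Lambda$, summation over $j$ completes the proof.\qed

\section{From the basic result to the entropy functions}

\subsection{Definitions and results}

Let $B>0$ be arbitrary again. For $\alpha>0$ the \emph{R\'enyi entropy function} on $[0,1]$ is
\[
h_\alpha(t):=\frac{\ln\big(t^\alpha+(1-t)^\alpha\big)}{1-\alpha}\quad(\alpha\ne1)\,,\qquad h_1(t):=-t\ln(t)-(1-t)\ln(1-t)\,,
\]
with $0\ln(0):=0$. The ground state with chemical potential $\mu\ge B$ is described by the spectral projection of $\rH$ for the interval $(-\infty,\mu]$. This is $\rP_{\le\nu}:=\rP_0+\dots+\rP_\nu$ with $\nu:=\lfloor(\mu/B-1)/2\rfloor$. Its \emph{local $\alpha$-R\'enyi entropy} is
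\[
S_\alpha(\Lambda):=\tr h_\alpha\big(\one_\Lambda\rP_{\le\nu}\one_\Lambda\big)\,.
\]

\begin{thm}[\textbf{Area law for the local R\'enyi entropies}]\label{main}
Let $\Lambda\subset\R^2$ be a bounded Lipschitz region, for example a bounded $\mathsf C^3$-region. Let $\mu\ge B>0$ and $\alpha>0$. Then $S_\alpha(L\Lambda)$ is finite for all $L>0$, and
\[
S_\alpha(L\Lambda)=L\sqrt B\,|\partial\Lambda|\,\sM_{\le\nu}(h_\alpha)+o(L)\,,
\]
as $L\to\infty$. The coefficient is given by \eqref{coefficient} with $I=\{0,\dots,\nu\}$ and satisfies $0<\sM_{\le\nu}(h_\alpha)<\infty$.
\end{thm}

\begin{remarks}
\begin{enumerate}
\item[(i)] The proof below works for every $I$. For $I=\{\ell\}$ it gives the companion theorem of \cite{LSS} on a single Landau level. In that case $\mathcal K_\xi$ has rank one, and
\[
\sM_\ell(h_\alpha)=\int_\R\frac{\dd\xi}{2\pi}\,h_\alpha\Big(\int_\xi^\infty\dd t\,\psi_\ell(t)^2\Big)\,.
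\]
\item[(ii)] A continuous function $f$ with $f(0)=0$ and one-sided derivatives at $0$ and $1$ satisfies \eqref{holder} with $q=1$. So Theorem \ref{basic} also contains the two theorems of \cite{LSS} on such functions.
\end{enumerate}
\end{remarks}

\subsection{Proof of Theorem \ref{main}}

The function $h_\alpha$ is continuous, symmetric about $t=1/2$, and strictly positive on $(0,1)$, and it vanishes at $0$ and $1$. As $t\downarrow0$, it is $\mathcal O(t^\alpha)$ for $\alpha<1$, $\mathcal O(t\ln(1/t))$ for $\alpha=1$, and $\mathcal O(t)$ for $\alpha>1$. Hence it satisfies \eqref{holder} with $q=\min\{\alpha,1\}/2$. Theorem \ref{basic} with $I=\{0,\dots,\nu\}$ now gives all assertions except the positivity of the coefficient.

A non-zero function $\varphi$ in the range of $\Pi$ is a polynomial times a Gaussian, so it does not vanish identically on any half-line. Therefore $0<\langle\varphi|\mathcal G_\xi\varphi\rangle<\|\varphi\|^2$ for every $\xi\in\R$. Thus $\mathcal G_\xi$, and with it $\mathcal K_\xi$, has $|I|$ eigenvalues in the open interval $(0,1)$. It follows that $\tr h_\alpha(\mathcal K_\xi)>0$ for all $\xi$, and so $\sM_I(h_\alpha)>0$.\qed

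\section{On sub-leading terms}

Dominated convergence provides no rate. Our argument therefore gives exactly the remainder $o(L)$ of the entropy theorem in \cite{LSS}, but not the finer remainders obtained there for polynomials $f$ and $\mathsf C^3$-regions. The authors of \cite{LSS} also expect the term of order $L^0$ in $S_\alpha(L\Lambda)$ to vanish for smooth regions. An approach along the present lines would need a quantitative version of Lemma \ref{density}(b), which we do not pursue here.

\end{document}
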